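\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainlemma}[equation]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\coc}{\mathfrak{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The ergodic theorem for graphs via concave costs]{The pointwise ergodic theorem for quasi-pmp graphs via flows of concave cost}
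\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tserunyan's pointwise ergodic theorem for locally countable quasi-pmp Borel graphs, in full generality, and hence of the existence of ergodic hyperfinite subgraphs. We approximate a given function by the divergence of a flow, and choose the flow to minimize the squared error plus a concave cost. The second-order condition at the minimum forces the support of the flow to be a forest that can be cut into finite pieces while losing little of the flow. On most of these pieces, the average of the function is close to its conditional expectation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Main result and earlier work}

Let $G$ be a locally countable Borel graph on a standard probability space $(X,\mu)$, with connectedness relation $E_G$. It is \emph{quasi-pmp} if the $E_G$-saturation of every null set is null. Such a graph has a \emph{Radon--Nikodym cocycle} $\coc : E_G \to (0,\infty)$, whose value $\coc_x(y)$ is the weight of $y$ relative to $x$. The graph is \emph{pmp} if $\coc \equiv 1$ a.e.

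For a Borel subgraph $H \subseteq G$, let $[x]_H$ be the $H$-component of $x$, let $\BC_H$ be the $\sigma$-algebra of Borel unions of $H$-components, and put $\E_H f := \E(f \mid \BC_H)$. If $H$ is \emph{component-finite}, meaning that every $[x]_H$ is finite, we can form the weighted averages
\[
A_H f(x) := \frac{\sum_{y \in [x]_H} f(y)\,\coc_x(y)}{\sum_{y \in [x]_H} \coc_x(y)}.
\]
The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Tserunyan {\cite[Theorem 1.1]{Ts}}]\label{thm:main}
Every locally countable quasi-pmp Borel graph $G$ on a standard probability space $(X,\mu)$ has component-finite Borel subgraphs $G_0 \subseteq G_1 \subseteq \cdots$ such that, whenever $1 \le p < \infty$ and $f \in L^p(X,\mu)$,
\[
A_{G_n} f \longrightarrow \E_G f \quad \text{a.e.\ and in } L^p.
\]
\end{theorem}

An increasing union of component-finite Borel graphs is called \emph{hyperfinite}. The best-known consequence of Theorem~\ref{thm:main} is the following; see \cite{GPTTW} for a recent application to measure equivalence.

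\begin{cor}[{\cite[Theorem 1.3]{Ts}}]\label{cor:subgraph}
If a locally countable Borel graph on a standard probability space is ergodic, then so is one of its hyperfinite Borel subgraphs.
\end{cor}

The pmp case is an unpublished theorem of Tucker-Drob, described in \cite{MT,Ts}. His argument rests on the indistinguishability of the trees in the wired uniform spanning forest \cite{HN}, of which Baccelli and Khezeli have since found a simpler proof \cite{BK}. That route is confined to the measure-preserving setting. Miller and Tserunyan \cite{MT} proved a weaker pmp statement in which edges may be slid. The only proof of the general case that we know is the one in \cite{Ts}. It is an iterated tiling construction, which requires packed and approximately saturated tilings, cocycle visibility, sets of asymptotic averages, and a separate treatment of the hyperfinite part of the graph.

We use none of these. The outside results that we need are the Luzin--Novikov and Feldman--Moore theorems, the existence of $\coc$, and the reverse martingale theorem. As in \cite{Ts}, a diagonalization reduces the theorem to a statement about one function, and our contribution is the proof of that statement. We give it in terms of the $L^1$ norm, as is done in \cite{GPTTW}.

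\begin{mainlemma}\label{main_lemma}
Let $G$ be as in Theorem~\ref{thm:main}. For every $f \in L^2(X,\mu)$ and $\e > 0$, some component-finite Borel subgraph $H \subseteq G$ satisfies $\|\E_H f - \E_G f\|_1 < \e$.
\end{mainlemma}

\subsection*{Sketch of proof of Main Lemma \ref{main_lemma}}

Suppose that $\E_G f = 0$. Then $f$ is close to the divergence $\del\phi$ of a flow $\phi$ on a subgraph of bounded degree. The sum of $\del\phi$ over a finite set is the flow across its boundary. So we want a flow whose support can be cut into finite pieces along edges that carry little flow. We obtain one by minimizing
\[
J(\phi) = \|f - \del\phi\|_2^2 + \eta \int c(\phi),
\]
where $\eta>0$ is small, and the cost $c(t)$ is $|t| + O(1)$ and is strictly concave on each side of $0$. A small perturbation of $c$ guarantees that the minimum is attained.

\subsubsection*{The invariant case}
Let $H$ consist of the edges on which the minimizer satisfies $1/M \le |\phi| \le M$. For large $M$, these edges carry nearly all of the flow. Push an extra amount $\pm t$ along a path of length $n$ in $H$. The divergence changes only at the two ends, so on average over the two signs, the first term of $J$ increases by $2t^2$. By concavity, the second term decreases by at least a constant multiple of $nt^2$. Minimality therefore bounds $n$. Thus $H$ is already component-finite, and we are done.

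\subsubsection*{The quasi-invariant case}
Now the same comparison says that the sum of the reciprocal weights along a path is at most a constant times the sum of those at its two ends. In particular, a path between two heavy vertices never visits a much lighter one. Also, $H$ has no cycles. Hence each vertex has a well-defined direction towards the heavy vertices of its tree, and a forest oriented in this way is easy to cut.

\subsection*{Origins of the ideas}

It is classical that concave costs drive flows onto forests, both in finite networks \cite{Za} and in branched transport \cite{Xia}. Bowen, Kun and Sabok \cite{BKS} perturb measurable fractional matchings along cycles to analyze extreme points. Kun \cite{Kun} constructed regular acyclic pmp graphs on which an integrable flow is determined by its divergence, which is why we penalize $f - \del\phi$ instead of prescribing $\del\phi$. Our construction of a minimizer is the iteration of Borwein and Preiss \cite{BP}, carried out in a metric that preserves concavity. Orienting a graph towards heavier vertices is akin to the finite visibility criterion of \cite{Ts}, and the subsequent cutting is a standard marker argument, a measure-theoretic form of \cite[Corollary 8.2]{DJK}. We prove everything that we need of this.

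\subsection*{Organization}

Section~\ref{sec:prelims} collects the standard facts, and Section~\ref{sec:reduction} deduces the results above from the Main Lemma. Section~\ref{sec:flows} sets up flows. Section~\ref{sec:cuts} shows how to cut a graph whose flows are controlled by their divergences, and Section~\ref{sec:cost} obtains such graphs by minimization. Section~\ref{sec:proof} combines the two.

\section{Preliminaries}\label{sec:prelims}

We take $X$ to be a Borel subset of $[0,1]$, and functions to be Borel and real-valued. A graph on $X$ is a symmetric subset of $X^2$. Loops play no role, so we assume there are none. Subgraphs have vertex set $X$, and paths do not repeat vertices. Unless stated otherwise, $G$ is as in Theorem~\ref{thm:main}.

\subsection{Graphs}

By the Luzin--Novikov theorem \cite[Theorem 18.10]{Ke}, countable-to-one Borel images of Borel sets are Borel. By the Feldman--Moore theorem \cite{FM}, there are Borel bijections $\gamma_0, \gamma_1, \dots$ of $X$ such that $[x]_G = \{\gamma_j x : j \ge 0\}$ for every $x$. Consequently, definitions that quantify over a component produce Borel objects, and we use this without comment. Moreover, $G$ is the increasing union of the Borel graphs
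\[
K_k := \{(x,y) \in G : y = \gamma_i x \text{ and } x = \gamma_j y \text{ for some } i,j < k\},
\]
and $K_k$ has degree at most $k$.

\subsection{Cocycles}

The Radon--Nikodym cocycle \cite[Section 8]{KM} is a Borel map $\coc : E_G \to (0,\infty)$ with $\coc_x(y)\,\coc_y(z) = \coc_x(z)$ such that
\begin{equation}\label{eq:change}
\int_{\gamma B} g \, d\mu = \int_B g(\gamma x)\, \coc_x(\gamma x) \, d\mu(x)
\end{equation}
for all Borel $B \subseteq X$, all $g \ge 0$, and all Borel bijections $\gamma$ of $X$ with graph inside $E_G$. Within a component, we write $\coc(y)$ for $\coc_o(y)$ whenever the choice of the base point $o$ does not matter.

Splitting $E_G$ into countably many pieces, each contained in the graph of some $\gamma_j$, turns \eqref{eq:change} into the \emph{mass transport principle}: for every Borel $g : E_G \to [0,\infty]$,
\begin{equation}\label{eq:mtp}
\int \sum_{y \in [x]_G} g(x,y) \, d\mu(x) = \int \sum_{y \in [x]_G} g(y,x)\, \coc_x(y) \, d\mu(x).
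\end{equation}

\subsection{Finite averages}

If $H \subseteq G$ is Borel and component-finite, then
\begin{equation}\label{eq:average}
A_H f = \E_H f \quad \text{for all } f \in L^1(X,\mu).
\end{equation}
Indeed, $A_H f$ is constant on $H$-components. For $f \ge 0$ and $B \in \BC_H$, let $g(x,y) := f(x)\,\coc(y) / \sum_{z \in [x]_H} \coc(z)$ if $x \in B$ and $y \in [x]_H$, and let $g(x,y) := 0$ otherwise. Then \eqref{eq:mtp} reads $\int_B f \, d\mu = \int_B A_H f \, d\mu$.

We also use the reverse martingale theorem \cite[Section 4.7]{Du}: if $(\BC_n)$ is a decreasing sequence of $\sigma$-algebras, $1 \le p < \infty$, and $f \in L^p$, then $\E(f \mid \BC_n) \to \E(f \mid \bigcap_n \BC_n)$ a.e.\ and in $L^p$.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:subgraph} from Main Lemma \ref{main_lemma}}\label{sec:reduction}

The deductions in this section follow \cite[Section 4]{Ts}.

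\begin{proof}[Proof of Theorem~\ref{thm:main}]
First we show that the graph $H$ in the Main Lemma can be chosen to contain any given component-finite Borel $H_0 \subseteq G$. Put $\pi(x) := \min\, [x]_{H_0}$, and consider the graph
\[
G' := \{(\pi x, \pi y) : (x,y) \in G,\ \pi x \ne \pi y\}
\]
on $(\pi(X), \pi_*\mu)$. It is Borel and locally countable. The $\pi$-preimages of its components are the components of $G$, so it is quasi-pmp. Write $\E_{H_0} f = f' \circ \pi$, and let $H' \subseteq G'$ be given by the Main Lemma for $f'$ and $\e$. The components of
\[
H := H_0 \cup \{(x,y) \in G : (\pi x, \pi y) \in H'\}
\]
are the $\pi$-preimages of those of $H'$, so they are finite. By the tower property, $\E_H f = (\E_{H'} f') \circ \pi$ and $\E_G f = (\E_{G'} f') \circ \pi$. Thus $\|\E_H f - \E_G f\|_1 < \e$.

Now let $(f_n)$ list a countable $L^1$-dense set of bounded functions, each one infinitely often. Recursively choose component-finite Borel subgraphs $G_0 \subseteq G_1 \subseteq \cdots$ of $G$ with $\|\E_{G_n} f_n - \E_G f_n\|_1 < 2^{-n}$, and put $G_\infty := \bigcup_n G_n$. Then $\BC_{G_\infty} = \bigcap_n \BC_{G_n}$. By \eqref{eq:average} and the reverse martingale theorem, $A_{G_n} f \to \E_{G_\infty} f$ a.e.\ and in $L^p$ for every $f \in L^p$. By construction, the $L^1$-contractions $\E_{G_\infty}$ and $\E_G$ agree on every $f_n$, so they are equal.
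\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgraph}]
Here $G$ need not be quasi-pmp for $\mu$. Consider the measure $\mu' := \sum_{j \ge 0} 2^{-j-1} (\gamma_j)_*\mu$. It agrees with $\mu$ on $\BC_G$, and a set is $\mu'$-null exactly when its saturation is $\mu$-null. Hence $G$ is quasi-pmp and ergodic for $\mu'$, and $\mu \ll \mu'$. The graph $G_\infty$ constructed above for $\mu'$ is hyperfinite and satisfies $\E_{G_\infty} = \E_G$. So it is ergodic for $\mu'$, and therefore for $\mu$.
\end{proof}

\section{Flows and divergence}\label{sec:flows}

We give each edge the weight of its lighter endpoint. That is, put $m(x,y) := \min\{1, \coc_x(y)\}$ and define a measure $\nu$ on $G$ by
\[
\int g \, d\nu := \frac12 \int \sum_{y : (x,y) \in G} g(x,y)\, m(x,y) \, d\mu(x).
\]
Since $m(y,x)\,\coc_x(y) = m(x,y)$, the mass transport principle shows that $\nu$ is invariant under the flip $(x,y) \mapsto (y,x)$. A Borel set of edges is $\nu$-null exactly when its set of initial vertices is $\mu$-null. Norms of functions on edges always refer to $\nu$.

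Let $K \subseteq G$ be a Borel subgraph of bounded degree, so that $\nu(K) < \infty$. A \emph{flow on $K$} is a $\nu$-integrable Borel function $\phi : G \to \R$ that vanishes off $K$ and satisfies $\phi(y,x) = -\phi(x,y)$. Its \emph{divergence} is
\[
\del\phi(x) := \sum_{y : (x,y) \in K} \phi(x,y)\, m(x,y).
\]
This is an integrable function, and it is bounded if $\phi$ is. By flip-invariance,
\begin{equation}\label{eq:parts}
\int h\, \del\phi \, d\mu = 2\int h(x)\, \phi(x,y) \, d\nu = \int \big(h(x) - h(y)\big)\, \phi(x,y) \, d\nu
\end{equation}
whenever $h \in L^1(X,\mu)$ and at least one of $h$ and $\phi$ is bounded.

\begin{lemma}\label{lem:boundary}
If $\phi$ is a flow on $K$ and $H \subseteq K$ is a Borel subgraph, then
\[
\|\E_H \del\phi\|_1 \le 2 \int_{K \setminus H} |\phi| \, d\nu.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:parts} to $h := \sgn(\E_H \del\phi)$, which is constant on $H$-components.
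\end{proof}

The next lemma is the usual density of coboundaries.

\begin{lemma}\label{lem:density}
If $f \in L^2(X,\mu)$ and $\E_G f = 0$, then $f$ is an $L^2$-limit of divergences of bounded flows on the graphs $K_k$.
\end{lemma}

\begin{proof}
These divergences form a linear subspace of $L^2(X,\mu)$. Let $h$ be orthogonal to it. Applying \eqref{eq:parts} to the flow equal to $\sgn(h(x) - h(y))$ on $K_k$, for each $k$, shows that $h(x) = h(y)$ for $\nu$-a.e.\ $(x,y) \in G$. Since null sets have null saturations, $h = \E_G h$ a.e. Hence $h$ is orthogonal to $f$.
\end{proof}

\section{Cuts in coercive graphs}\label{sec:cuts}

\begin{defn}
A Borel subgraph $L \subseteq G$ of bounded degree is \emph{coercive} if there is a constant $C \ge 1$ such that $\|\psi\|_2^2 \le C \|\del\psi\|_2^2$ for every bounded flow $\psi$ on $L$.
\end{defn}

\begin{lemma}\label{lem:paths}
Let $L$ be coercive with constant $C$. Off an $E_G$-invariant Borel null set, $L$ is acyclic and every path $x_0, \dots, x_n$ in $L$ satisfies
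\begin{equation}\label{eq:path}
\sum_{i=1}^n \frac{1}{\min\{\coc(x_{i-1}), \coc(x_i)\}} \le C \left( \frac{1}{\coc(x_0)} + \frac{1}{\coc(x_n)} \right).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, a non-null set of points are the starting points of a cycle or of a path violating \eqref{eq:path}. By countable additivity, there are a non-null Borel set $B$ and maps $\theta_0 = \mathrm{id}$ and $\theta_1, \dots, \theta_n \in \{\gamma_j : j \ge 0\}$ such that $\theta_0 x, \dots, \theta_n x$ is either a violating path for all $x \in B$, or a cycle (with $n \ge 3$ and $\theta_n x = x$) for all $x \in B$. Put
\[
w_i(x) := \coc_x(\theta_i x), \qquad v_i(x) := \min\{w_{i-1}(x), w_i(x)\}.
\]
Shrinking $B$, we may assume that each $w_i$ is bounded away from $0$ on $B$. Separating the vertices by disjoint rational intervals and shrinking $B$ again, we may also assume that the sets $\theta_i B$ are pairwise disjoint, except that $\theta_n B = B$ in the case of cycles.

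Define a bounded flow $\psi$ on $L$ by
\[
\psi(\theta_{i-1} x, \theta_i x) = -\psi(\theta_i x, \theta_{i-1} x) := 1/v_i(x) \qquad (x \in B,\ 1 \le i \le n),
\]
and let it vanish elsewhere. We have $m(\theta_{i-1}x, \theta_i x) = v_i(x)/w_{i-1}(x)$ and $m(\theta_i x, \theta_{i-1} x) = v_i(x)/w_i(x)$. So the $i$th edge contributes $1/w_{i-1}(x)$ to $\del\psi(\theta_{i-1}x)$ and $-1/w_i(x)$ to $\del\psi(\theta_i x)$. These contributions cancel everywhere except at the two ends of a path. By \eqref{eq:change},
\[
\|\psi\|_2^2 = \int_B \sum_{i=1}^n \frac{1}{v_i} \, d\mu,
\qquad
\|\del\psi\|_2^2 =
\begin{cases}
\displaystyle\int_B \Big( \frac{1}{w_0} + \frac{1}{w_n} \Big) d\mu & \text{for paths},\\[6pt]
0 & \text{for cycles}.
\end{cases}
\]
In both cases $\|\psi\|_2^2 > C\|\del\psi\|_2^2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cut}
If $L$ is coercive and $\delta > 0$, then $\nu(L \setminus H) < \delta$ for some component-finite Borel subgraph $H \subseteq L$.
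\end{prop}

\begin{proof}
Deleting a $\nu$-null set of edges, we may assume that the conclusion of Lemma~\ref{lem:paths} holds everywhere. If $\coc \equiv 1$, then all paths in $L$ have length at most $2C$, and $H := L$ works. In general, we first orient $L$ and then cut it.

\medskip\noindent\emph{Orientation.}
We define a Borel map $T : X \to X$ such that
\begin{enumerate}
\item[(i)] the edges of $L$ are exactly the pairs $\{x, Tx\}$ with $Tx \ne x$;
\item[(ii)] each orbit $(T^n x)_{n \ge 0}$ either reaches a fixed point or is injective.
\end{enumerate}
Let $D$ be a component of $L$, so $D$ is a locally finite tree.

Suppose that $s := \sup_{x \in D} \coc(x)$ is finite. By \eqref{eq:path}, any two points of the set $\{x \in D : \coc(x) > s/2\}$ are at distance at most $4C$, so this set is finite. Let $T$ fix its least element and move every other vertex of $D$ one step towards that element. Then (i) and (ii) hold on $D$.

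Suppose instead that $\coc$ is unbounded on $D$. Call $y \in D$ \emph{heavy for} $x \in D$ if $\coc(y) > 2C\,\coc(x)$. The paths from $x$ to all points heavy for $x$ begin with the same edge. Indeed, otherwise $x$ lies on the path between two such points $y$ and $y'$, and \eqref{eq:path} gives
\[
\frac{1}{\coc(x)} \le C\left(\frac{1}{\coc(y)} + \frac{1}{\coc(y')}\right) < \frac{1}{\coc(x)}.
\]
Let $Tx$ be the other endpoint of this edge. Given an edge $\{x,x'\}$, take $y$ heavy for both $x$ and $x'$. The path from one of them to $y$ begins with $\{x,x'\}$, which proves (i). If $y$ is heavy for $x, Tx, \dots, T^{n-1}x$, then the path from $x$ to $y$ begins with $x, Tx, \dots, T^n x$, which proves (ii).

\medskip\noindent\emph{Cutting.}
Recall that $X \subseteq [0,1]$. The function $\ell(x) := \liminf_n T^n x$ satisfies $\ell \circ T = \ell$, so every injective orbit meets each of the sets
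\[
R_j := \{x \in X : 0 < |x - \ell(x)| < 1/j\}.
\]
These sets decrease to $\emptyset$, so we can fix $j$ with $\mu(R_j) < \delta/2$. By (ii), for each $x$ there is a least $d(x) \ge 0$ with $T^{d(x)} x \in R_j \cup \Fix(T)$. Take an integer $q > 2/\delta$ and a residue $r$ with $\mu(\{d \equiv r \bmod q\}) \le 1/q$. Then
\[
S := R_j \cup \{d \equiv r \bmod q\}
\]
has measure less than $\delta$. Let $H$ be obtained from $L$ by deleting the edges $\{x, Tx\}$ with $x \in S$. Since $\nu$ is flip-invariant and $m \le 1$, we have $\nu(L \setminus H) \le \mu(S) < \delta$.

Since $d(Tx) = d(x) - 1$ whenever $d(x) > 0$, every orbit enters $S \cup \Fix(T)$ within $q$ steps. By (i), the two endpoints of any edge of $H$ have the same point of first entry. So each $H$-component lies in a ball of radius $q$ in $L$, and is therefore finite.
\end{proof}

\section{Flows of minimal concave cost}\label{sec:cost}

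In this section we fix $f \in L^2(X,\mu)$, a Borel subgraph $K \subseteq G$ of bounded degree, and $\eta > 0$.

\begin{defn}
A \emph{cost} is a Borel map $K \times \R \to \R$, $(a,t) \mapsto c_a(t)$, such that for every edge $a$, the function $c_a$ is $C^2$ on $\R \setminus \{0\}$ and
\[
|t| \le c_a(t) \le |t| + 2 \quad (t \in \R), \qquad c_a''(t) \le -\tfrac14 e^{-|t|} \quad (t \ne 0).
\]
The corresponding \emph{energy} of a flow $\phi$ on $K$ is
\[
J(\phi) := \|f - \del\phi\|_2^2 + \eta \int_K c_a(\phi(a)) \, d\nu(a) \in [0,\infty].
\]
\end{defn}

Note that $J(0) < \infty$ for every cost.

\begin{lemma}\label{lem:existence}
There is a cost whose energy attains its minimum over all flows on $K$.
\end{lemma}

\begin{proof}
Let $u(t) := \sgn(t)(1 - e^{-|t|})$, an increasing homeomorphism $\R \to (-1,1)$. Recursively define functionals $J_n$ and flows $\phi_n$ on $K$ as follows. Put
\[
J_0(\phi) := \|f - \del\phi\|_2^2 + \eta \int_K \big(|\phi| + |u(\phi)|\big) \, d\nu.
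\]
Given $J_n$, choose $\phi_n$ with $J_n(\phi_n) \le \inf J_n + 8^{-n}$, and put
\[
J_{n+1}(\phi) := J_n(\phi) + \eta\, 2^{-n-4}\, \|u(\phi) - u(\phi_n)\|_2^2.
\]
The $J_n$ increase to the energy $J$ associated with
\[
c_a(t) := |t| + |u(t)| + \sum_{n \ge 0} 2^{-n-4} \big(u(t) - u(\phi_n(a))\big)^2.
\]
We check that this is a cost. The coefficients sum to $\frac18$ and each square is at most $4$, so $|t| \le c_a(t) \le |t|+2$. For $t \ne 0$ we have $|u'(t)| = |u''(t)| = e^{-|t|}$. Hence the second derivative of each square is at most $2e^{-2|t|} + 4e^{-|t|} \le 6e^{-|t|}$, while that of $|t| + |u(t)|$ is $-e^{-|t|}$. Thus $c_a''(t) \le (-1 + \frac68)\, e^{-|t|}$, as required.

Next, since $J_{n+1}(\phi_n) = J_n(\phi_n)$,
\begin{align*}
\inf J_n + \eta\, 2^{-n-4} \|u(\phi_{n+1}) - u(\phi_n)\|_2^2
&\le J_{n+1}(\phi_{n+1}) \\
&\le J_{n+1}(\phi_n) + 8^{-n-1} \le \inf J_n + 2 \cdot 8^{-n}.
\end{align*}
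So $\|u(\phi_{n+1}) - u(\phi_n)\|_2^2 \le 32 \cdot 4^{-n}/\eta$. It follows that $u(\phi_n)$ converges $\nu$-a.e., and hence $\phi_n$ converges $\nu$-a.e.\ in $[-\infty,\infty]$. Because
\[
\eta \|\phi_n\|_1 \le J_n(\phi_n) \le \inf J + 8^{-n},
\]
Fatou's lemma shows that the limit is integrable. We obtain a flow $\phi$ on $K$ by setting $\phi := \lim_n \phi_n$ where this limit exists and is finite, and $\phi := 0$ elsewhere.

Since $K$ is locally finite, $\del\phi_n \to \del\phi$ $\mu$-a.e. Thus, for each $j$, Fatou's lemma gives
\[
J_j(\phi) \le \liminf_n J_j(\phi_n) \le \liminf_n J_n(\phi_n) \le \inf J.
\]
Letting $j \to \infty$, we get $J(\phi) = \inf J$.
\end{proof}

\begin{lemma}\label{lem:coercive}
If $\phi$ minimizes the energy $J$ of some cost, then for every $M \ge 1$ the graph
\[
L_M := \{a \in K : 1/M \le |\phi(a)| \le M\}
\]
is coercive.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded flow on $L_M$. Rescaling, we may assume that $|\psi| < 1/M$. For $a \in L_M$, the segment with endpoints $\phi(a) \pm \psi(a)$ then lies in $[-M-1, M+1] \setminus \{0\}$, so
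\[
c_a\big(\phi(a) + \psi(a)\big) + c_a\big(\phi(a) - \psi(a)\big) - 2c_a\big(\phi(a)\big) \le -\tfrac14 e^{-M-1}\, \psi(a)^2.
\]
For $a \in K \setminus L_M$, both sides vanish. Since $J(\phi) < \infty$, minimality and the parallelogram law give
\[
0 \le J(\phi + \psi) + J(\phi - \psi) - 2J(\phi) \le 2\|\del\psi\|_2^2 - \tfrac{\eta}{4}\, e^{-M-1}\, \|\psi\|_2^2.
\]
So $L_M$ is coercive with constant $\max\{1, 8e^{M+1}/\eta\}$.
\end{proof}

\section{Proof of Main Lemma \ref{main_lemma}}\label{sec:proof}

Replacing $f$ with $f - \E_G f$, we may assume that $\E_G f = 0$. It is enough to find a component-finite Borel $H \subseteq G$ with $\|\E_H f\|_1 < 5\e$.

By Lemma~\ref{lem:density}, there is a bounded flow $\phi_*$ on some $K := K_k$ with $\|f - \del\phi_*\|_2 < \e$. Take $\eta > 0$ so small that
\[
\|f - \del\phi_*\|_2^2 + \eta \int_K \big(|\phi_*| + 2\big) \, d\nu < \e^2.
\]
Lemma~\ref{lem:existence} provides a cost and a flow $\phi$ on $K$ that minimizes its energy $J$. Then
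\[
\|f - \del\phi\|_1^2 \le \|f - \del\phi\|_2^2 \le J(\phi) \le J(\phi_*) < \e^2.
\]
The graphs $L_M$ increase to $\{\phi \ne 0\}$ and $\phi$ is integrable, so we can fix $M \ge 1$ with $\int_{K \setminus L_M} |\phi| \, d\nu < \e$. By Lemma~\ref{lem:coercive} and Proposition~\ref{prop:cut}, there is a component-finite Borel $H \subseteq L_M$ with $\nu(L_M \setminus H) < \e/M$. Since $|\phi| \le M$ on $L_M$, we have $\int_{K \setminus H} |\phi| \, d\nu < 2\e$. Finally, by Lemma~\ref{lem:boundary},
\[
\|\E_H f\|_1 \le \|f - \del\phi\|_1 + \|\E_H \del\phi\|_1 < \e + 4\e = 5\e.
\]
This proves Main Lemma~\ref{main_lemma}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{GPT$^+$26}

\bibitem[BK26]{BK}
F.~Baccelli and A.~Khezeli, \emph{Indistinguishability in one-or-two-ended forests on unimodular random graphs}, arXiv:2603.19717.

\bibitem[BP87]{BP}
J.~M. Borwein and D.~Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. \textbf{303} (1987), 517--527.

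\bibitem[BKS21]{BKS}
M.~Bowen, G.~Kun, and M.~Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.

\bibitem[DJK94]{DJK}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[Dur19]{Du}
R.~Durrett, \emph{Probability: theory and examples}, 5th ed., Cambridge University Press, 2019.

\bibitem[FM77]{FM}
J.~Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[GPT$^+$26]{GPTTW}
D.~Gaboriau, A.~Poulin, A.~Tserunyan, R.~Tucker-Drob, and K.~Wr\'obel, \emph{The measure equivalence classification of Baumslag--Solitar groups}, arXiv:2610.34323.

\bibitem[HN17]{HN}
T.~Hutchcroft and A.~Nachmias, \emph{Indistinguishability of trees in uniform spanning forests}, Probab. Theory Related Fields \textbf{168} (2017), 113--152.

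\bibitem[Kec95]{Ke}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics, vol.~1852, Springer, 2004.

\bibitem[Kun21]{Kun}
G.~Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv:2106.02013.

\bibitem[MT17]{MT}
B.~D. Miller and A.~Tserunyan, \emph{Edge sliding and ergodic hyperfinite decomposition}, arXiv:1704.06019.

\bibitem[Tse22]{Ts}
A.~Tserunyan, \emph{Pointwise ergodic theorem for locally countable quasi-pmp graphs}, J. Mod. Dyn. \textbf{18} (2022), 609--655; arXiv:1805.02607.

\bibitem[Xia03]{Xia}
Q.~Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. \textbf{5} (2003), 251--279.

\bibitem[Zan68]{Za}
W.~I. Zangwill, \emph{Minimum concave cost flows in certain networks}, Management Sci. \textbf{14} (1968), 429--450.

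\end{thebibliography}

\end{document}
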